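\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[The common fixed point property]{Ordinal transport norms and the common fixed point property for nonexpansive mappings}
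\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fixed point property of a bounded closed convex set does not imply the common fixed point property for commuting families of nonexpansive maps. For every $\eps>0$ there is a $(1+\eps)$-equivalent norm on $\ell_1(\omega_1)$ in which every nonexpansive self-map of the standard simplex has a fixed point, while a chain of norm-one projections preserving the simplex has no common fixed point in it. The norm comes from a transport cost defined by a ladder system, and fixed points are found by three successive asymptotic center arguments. Thus the conditional fixed point property cannot be omitted from Bruck's common fixed point theorem of 1974. We also prove that the other hypothesis of that theorem, weak compactness or separability, is not needed for the existence of a common fixed point. In particular, every Banach space with the fixed point property has the common fixed point property. No additional set-theoretic axioms are used.
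\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many fixed point theorems for a single nonexpansive map have counterparts for commuting families. Here a map $T$ between subsets of a Banach space is \emph{nonexpansive} when
\[
 \|Tx-Ty\|\le\|x-y\|
\]
for all $x,y$ in its domain. The common fixed point problem asks whether such a counterpart is automatic: if every nonexpansive self-map of a bounded closed convex set has a fixed point, must every commuting family of these maps have a common one? We answer this question negatively. We also show that the corresponding question for Banach spaces has a positive answer.

All Banach spaces below are real, and $C$ denotes a nonempty bounded closed convex subset of a Banach space. The set of common fixed points of a family $\F$ of self-maps of $C$ is written $\Fix\F$.

\subsection{The common fixed point problem and the main results}

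\begin{definition}
The set $C$ has the \emph{fixed point property} (FPP) if each of its nonexpansive self-maps has a fixed point. It has the \emph{common fixed point property} if $\Fix\F\ne\varnothing$ for every commuting family $\F$ of nonexpansive self-maps. It has the \emph{conditional fixed point property} (CFPP) if every nonexpansive $T:C\to C$ with a fixed point has one in each nonempty closed convex $T$-invariant subset of $C$. A Banach space has one of these properties if all its nonempty bounded closed convex subsets have it.
\end{definition}

The common fixed point property was established for compact convex sets by DeMarr \cite{DeMarr} and for uniformly convex spaces by Browder \cite{Browder}. For weakly compact convex sets with normal structure, Belluce and Kirk \cite{BK} treated finite families and Lim \cite{Lim74} treated arbitrary ones. The property also holds for weak$^*$ compact convex subsets of $\ell_1=c_0^*$ \cite{Lim80} and for bounded hyperconvex spaces \cite{Baillon}. The closest earlier result is the theorem of Bruck \cite[Theorem~1]{Bruck}: if $C$ is weakly compact or separable, then
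\begin{equation}
 C\text{ has FPP and CFPP}
 \ \Longrightarrow\
 C\text{ has the common fixed point property},
 \label{eq:bruck}
\end{equation}
and the common fixed point sets are nonexpansive retracts of $C$. The weakly compact case was recently extended to elementary amenable groups by Borzdy\'nski \cite{Borz}. On the negative side, Schechtman \cite{Schechtman} constructed commuting families on weakly compact convex subsets of $L_1$ which have no common fixed point, although each proper finite subfamily has one. That result concerns the given maps, whereas the FPP is a condition on all nonexpansive self-maps of the set.

Bruck's theorem leaves open whether the CFPP, or the topological assumption on $C$, can be dropped from \eqref{eq:bruck}. We decide both questions.

\begin{theorem}[Main result]
\label{thm:main}
Let $\Delta=\{x\in\ell_1(\omega_1):x\ge0,\ \|x\|_1=1\}$ and $0<\eps\le1$. There is a norm on $\ell_1(\omega_1)$, with $\|z\|_1\le\|z\|\le(1+\eps)\|z\|_1$, for which:
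\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\Delta$ has the FPP;
 \item there are norm-one linear projections $(P_\alpha)_{\alpha<\omega_1}$ such that $P_\alpha\Delta\subseteq\Delta$ and $P_\alpha P_\beta=P_{\max\{\alpha,\beta\}}$, and no point of $\Delta$ is fixed by all of them.
\end{enumerate}
In particular, the FPP does not imply the common fixed point property.
\end{theorem}

\begin{theorem}[Common fixed points without compactness or separability]
\label{thm:positive}
Suppose that $C$ has the FPP and the CFPP, and let $\F$ be a commuting family of nonexpansive self-maps of $C$. Then $\Fix\F$ meets every nonempty closed convex $\F$-invariant subset of $C$. Moreover, for every separable $D\subseteq C$ there is a nonexpansive retraction of $D\cup\Fix\F$ onto $\Fix\F$.
\end{theorem}

It follows that the FPP and the common fixed point property are equivalent for Banach spaces (Corollary~\ref{cor:spaces}). This is not a formal consequence of the weakly compact case of \eqref{eq:bruck}, since the FPP does not imply reflexivity \cite{Lin}.

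Among examples with affine maps, Theorem~\ref{thm:main} is optimal both in the size of the family and in the density character of the set (Proposition~\ref{prop:sharp}). We do not decide whether the FPP alone suffices for finite or countable families of nonaffine maps. Nor do we decide whether the retraction in Theorem~\ref{thm:positive} can always be defined on all of $C$.

\subsection{From irregular convex sets to ordinal transport}

Goebel and Kuczumow \cite{GK} showed that a small deformation of the simplex of $\ell_1$ can have the FPP. Their proof uses asymptotic centers, introduced by Edelstein \cite{Edelstein}: the mass which escapes along an approximate fixed point sequence is best replaced by mass at a distinguished vertex. We use the same principle, but the distinguished vertex will depend on where the mass escapes.

Our simplex has vertices $a_\beta$, indexed by the countable ordinals, and vertices $b_\lambda$, indexed by the countable limit ordinals. Mass escaping along the $a_\beta$ with $\beta\uparrow\lambda$ has $b_\lambda$ as its only center. Mass escaping along the $b_\lambda$ may have many centers or none, but its approximate centers are almost entirely carried by the $a_\beta$. Passing twice from an approximate fixed point sequence to a new one therefore removes the second kind of escape, and the center of the third sequence is a fixed point. The distances are also arranged so that collapsing an initial segment of the vertices is nonexpansive. These collapses give the projections $P_\alpha$.

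The norm and the projections are constructed in Section~\ref{sec:norm}, and the FPP is proved in Section~\ref{sec:centers}. Section~\ref{sec:conditional} contains the reductions needed for Theorem~\ref{thm:positive} and can be read separately. The main theorems and their consequences are deduced in Section~\ref{sec:conclusion}.

\section{Ordinal transport norms}
\label{sec:norm}

We first attach a norm to an arbitrary bounded cost function and then specify the cost.

\subsection{Transport costs and the associated norm}

Let $\Gamma$ be a set and let $w:\Gamma\times\Gamma\to[0,2]$ be symmetric. We do not require $w$ to vanish on the diagonal. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e_p$. Members of the positive cone $\ell_1^+(\Gamma)$ are regarded as measures, with mass $|\mu|=\|\mu\|_1$, and $\mu\wedge\nu$ is their coordinatewise minimum. Each order interval $\{\sigma:0\le\sigma\le\mu\}$ is norm compact.

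\begin{definition}[Transport cost]
Let $\mu,\nu\in\ell_1^+(\Gamma)$ have equal mass. A \emph{coupling} of $\mu$ and $\nu$ is an element $\gamma\in\ell_1^+(\Gamma\times\Gamma)$ with marginals $\mu$ and $\nu$. Put
\[
 W(\mu,\nu)=\min_\gamma\sum_{p,q}\gamma(p,q)\,w(p,q),
\]
where $\gamma$ ranges over all couplings.
\end{definition}

The minimum exists because the couplings form a nonempty norm compact set: it is closed and bounded, and every coupling has mass at most $\mu(\Gamma\setminus F)+\nu(\Gamma\setminus F)$ outside $F\times F$. The function $W$ is symmetric. Whenever it is written, its two arguments are understood to have equal mass.

\begin{lemma}[Addition, splitting, and stability]
\label{lem:W}
The transport cost has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $W(\mu_1+\mu_2,\nu_1+\nu_2)\le W(\mu_1,\nu_1)+W(\mu_2,\nu_2)$.
 \item If $|\mu|=|\nu|$ and $\nu=\nu_1+\dots+\nu_k$ with $\nu_i\ge0$, then $\mu=\mu_1+\dots+\mu_k$ with $\mu_i\ge0$, $|\mu_i|=|\nu_i|$, and $\sum_iW(\mu_i,\nu_i)\le W(\mu,\nu)$.
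 \item $|W(\mu,\nu)-W(\mu',\nu')|\le2\|\mu-\mu'\|_1+2\|\nu-\nu'\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add optimal couplings. Now let $\gamma$ be an optimal coupling of $\mu$ and $\nu$, and interpret $0/0$ as $0$. For (b), let $\mu_i$ be the first marginal of $\gamma(p,q)\nu_i(q)/\nu(q)$.

For (c), put $\varphi=(\mu\wedge\mu')/\mu$ and $\psi=(\nu\wedge\nu')/\nu$. The marginals of $\gamma(p,q)\varphi(p)\psi(q)$ are dominated by $\mu'$ and $\nu'$. Since $\varphi(p)\psi(q)\ge\varphi(p)-(1-\psi(q))$, its mass is at least
\[
 |\mu\wedge\mu'|-|(\nu-\nu')^+|
 \ge|\mu'|-\|\mu-\mu'\|_1-\|\nu-\nu'\|_1.
\]
Complete it to a coupling of $\mu'$ and $\nu'$ by coupling the unused parts arbitrarily. The added cost is at most twice the added mass. This bounds $W(\mu',\nu')-W(\mu,\nu)$, and the opposite bound follows by exchanging the two pairs.
\end{proof}

Fix $0<\eps\le1$, and put
\[
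 d(p,p)=0,\qquad d(p,q)=2+\eps w(p,q)\quad(p\ne q).
\]
The nonzero values of $d$ lie in $[2,4]$, so $d$ is a metric. Let $\Phi$ be the set of functions $f:\Gamma\to[-1-\eps,1+\eps]$ which are $1$-Lipschitz for $d$, and define
\begin{equation}
 \|z\|=\sup_{f\in\Phi}\sum_{p\in\Gamma}f(p)z(p),
 \qquad z\in\ell_1(\Gamma).
 \label{eq:norm}
\end{equation}
The set $\Phi$ is symmetric and contains every function with values in $[-1,1]$. Hence \eqref{eq:norm} is a norm and
\begin{equation}
 \|z\|_1\le\|z\|\le(1+\eps)\|z\|_1.
 \label{eq:equivalence}
\end{equation}

\begin{lemma}[The norm of a difference]
\label{lem:difference}
If $\mu,\nu\in\ell_1^+(\Gamma)$ have equal mass, then
\[
 2|\mu|+\eps W(\mu,\nu)-4|\mu\wedge\nu|
 \le\|\mu-\nu\|\le2|\mu|+\eps W(\mu,\nu).
\]
\end{lemma}

\begin{proof}
A $1$-Lipschitz function on the countable support of $\mu+\nu$ has a $1$-Lipschitz extension to $\Gamma$. The extension has oscillation at most $2+2\eps$, so it differs by a constant from a member of $\Phi$. The Kantorovich--Rubinstein theorem \cite[Theorem~1.14]{Villani} states that, on a bounded Polish metric space, the supremum of $\int f\,d(\mu-\nu)$ over all $1$-Lipschitz $f$ is the least integral of the metric against a coupling. Applied to that support, it gives
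\[
 \|\mu-\nu\|=\min_\gamma\sum_{p,q}\gamma(p,q)\,d(p,q).
\]
For every coupling $\gamma$,
\[
 2|\mu|+\eps\sum\gamma w-\sum\gamma d
 =\sum_p\gamma(p,p)\bigl(2+\eps w(p,p)\bigr).
\]
The right-hand side lies between $0$ and $4|\mu\wedge\nu|$, because $\gamma(p,p)\le\min\{\mu(p),\nu(p)\}$.
\end{proof}

\subsection{Ladders and a chain of projections}

Let $L$ be the set of nonzero countable limit ordinals. For each $\lambda\in L$ choose a \emph{ladder}, that is, a strictly increasing sequence $(\lambda_n)_{n\ge0}$ with supremum $\lambda$. Define $g_\lambda:[0,\omega_1)\to[0,1]$ by
\[
 g_\lambda(\beta)=
 \begin{cases}
  2^{-n},&\beta<\lambda\text{ and $n$ is least with }\beta\le\lambda_n,\\
  0,&\beta=\lambda,\\
  1,&\beta>\lambda.
 \end{cases}
\]
This function is nonincreasing on $[0,\lambda]$ and vanishes only at $\lambda$. It is continuous for the order topology: it is constant on the clopen intervals $[0,\lambda_0]$, $(\lambda_n,\lambda_{n+1}]$, and $(\lambda,\omega_1)$, and it tends to $0$ as $\beta\uparrow\lambda$.

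From now on $\Gamma$ is the disjoint union of
\[
 A=\{a_\beta:\beta<\omega_1\}
 \quad\text{and}\quad
 B=\{b_\lambda:\lambda\in L\},
\]
and $w$ is the symmetric function given, also on the diagonal, by
\begin{equation}
 w(a_\beta,a_{\beta'})=1,\qquad
 w(a_\beta,b_\lambda)=g_\lambda(\beta),\qquad
 w(b_\lambda,b_{\lambda'})=2.
 \label{eq:cost}
\end{equation}
The subscript of a point of $\Gamma$ is called its \emph{height}. Since $\Gamma$ has cardinality $\aleph_1$, we identify $\ell_1(\Gamma)$ with $\ell_1(\omega_1)$. Thus $\Delta=\{x\in\ell_1^+(\Gamma):|x|=1\}$, and it carries the norm \eqref{eq:norm}.

For $\alpha<\omega_1$, let $r_\alpha:\Gamma\to\Gamma$ send all points of height at most $\alpha$ to $a_\alpha$ and fix the remaining points. Put
\[
 P_\alpha z=\sum_{p\in\Gamma}z(p)\,e_{r_\alpha(p)}.
\]

\begin{proposition}[The commuting projections]
\label{prop:projections}
The operators $P_\alpha$ are norm-one projections which preserve $\Delta$ and satisfy $P_\alpha P_\beta=P_{\max\{\alpha,\beta\}}$. They have no common fixed point in $\Delta$.
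\end{proposition}

\begin{proof}
The definition gives $r_\alpha r_\beta=r_{\max\{\alpha,\beta\}}$ and $P_\alpha\Delta\subseteq\Delta$. To see that $r_\alpha$ is $1$-Lipschitz, it suffices to check that $w(a_\alpha,q)\le w(p,q)$ when $p$ has height at most $\alpha$ and $q$ has height greater than $\alpha$. If $q\in A$, both sides equal $1$. If $q=b_\lambda$, the left-hand side is $g_\lambda(\alpha)$. The right-hand side is either $2$ or $g_\lambda(\beta)$ with $\beta\le\alpha<\lambda$, so the inequality holds. Therefore $f\circ r_\alpha\in\Phi$ for all $f\in\Phi$, and the nonzero projection $P_\alpha$ has norm one.

Every $x\in\Delta$ has countable support. If $\alpha$ is strictly greater than all heights in that support, then $P_\alpha x=e_{a_\alpha}\ne x$.
\end{proof}

\section{Asymptotic centers in the simplex}
\label{sec:centers}

We describe the points of $\Delta$ which almost minimize the limiting distance to a sequence, and then apply the description to approximate fixed point sequences. Measures on $A$ are identified with measures on $[0,\omega_1)$, and $\U$ is a fixed free ultrafilter on $\mathbb N$.

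\subsection{Split sequences and escaping mass}

\begin{definition}[Split sequence]
\label{def:split}
A sequence $(x_n)$ in $\Delta$ is \emph{split} if
\[
 x_n=x+u_n+v_n,\qquad
 x\in\ell_1^+(\Gamma),\quad u_n\in\ell_1^+(A),\quad v_n\in\ell_1^+(B),
\]
where:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $u_n$ and $v_n$ tend to zero coordinatewise, and their masses $s=|u_n|$ and $t=|v_n|$ do not depend on $n$;
 \item there is $m\in\ell_1^+(A)$ such that $\int\varphi\,du_n\to\int\varphi\,dm$ for every bounded continuous function $\varphi$ on $[0,\omega_1)$.
\end{enumerate}
\end{definition}

Testing (ii) on constants and on indicators of isolated points shows that $|m|=s$ and that $m(a_\beta)=0$ for $\beta\notin L$. We may therefore define a measure of mass $s$ on $B$ by
\[
 \widehat m=\sum_{\lambda\in L}m(a_\lambda)\,e_{b_\lambda}.
\]

\begin{lemma}[Extraction]
\label{lem:extraction}
Every sequence in $\Delta$ has a subsequence which differs from a split sequence by a norm-null sequence.
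\end{lemma}

\begin{proof}
Let $(y_n)$ be the sequence. The union of its supports is countable, so we may assume that $y_n\to x$ coordinatewise, where $x\in\ell_1^+(\Gamma)$. Dominated convergence gives $|(x-y_n)^+|\to0$. Along a further subsequence, the restrictions of $(y_n-x)^+$ to $A$ and $B$ have masses converging to numbers $s$ and $t$, and $|x|+s+t=1$. Discard finitely many terms and rescale these restrictions to have masses exactly $s$ and $t$, taking the zero measure when the limiting mass is zero. Call the results $u_n$ and $v_n$. Then (i) holds and $\|y_n-x-u_n-v_n\|_1\to0$.

All the $u_n$ are supported in one interval $[0,\theta]$ with $\theta<\omega_1$. This interval is compact and metrizable, so a subsequence of $(u_n)$ converges weak$^*$ in $C([0,\theta])^*$. The limit belongs to $\ell_1^+(A)$ because the interval is countable. This proves (ii).
\end{proof}

Given a split sequence and measures $\sigma,\tau\in\ell_1^+(\Gamma)$ with $|\sigma|=s$ and $|\tau|=t$, put
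\[
 W_A(\sigma)=\lim_{n\to\U}W(\sigma,u_n),\qquad
 W_B(\tau)=\lim_{n\to\U}W(\tau,v_n).
\]
The next lemma records how differently the two kinds of escaping mass behave.

\begin{lemma}[The two limiting costs]
\label{lem:limiting}
For every split sequence and all such $\sigma,\tau$:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $W_A(\sigma)\ge W(\sigma,m)$;
 \item $W_A(\sigma)=0$ if and only if $\sigma=\widehat m$;
 \item $W_B(\tau)\ge\inf W_B+\tau(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\theta<\omega_1$ such that the clopen interval $[0,\theta]$ supports $m$ and all the $u_n$. Let $\gamma_n$ be an optimal coupling of $\sigma$ and $u_n$. For each $p\in\Gamma$, the row $\gamma_n(p,\cdot)$ is a measure of mass $\sigma(p)$ on $[0,\theta]$. Let $\gamma(p,\cdot)$ be its weak$^*$ limit along $\U$, which has the same mass. Since $\sigma$ is summable, the contribution of the rows outside a large finite set is small uniformly in $n$. Consequently
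\[
 \lim_{n\to\U}\sum_{p,\beta}\gamma_n(p,a_\beta)\varphi_p(\beta)
 =\sum_{p,\beta}\gamma(p,a_\beta)\varphi_p(\beta)
\]
for every uniformly bounded family $(\varphi_p)$ in $C([0,\theta])$. Taking $\varphi_p$ independent of $p$ shows that $\gamma$ is a coupling of $\sigma$ and $m$. By \eqref{eq:cost}, the functions $\varphi_p(\beta)=w(p,a_\beta)$ are continuous. With this choice we obtain $W_A(\sigma)=\sum\gamma w\ge W(\sigma,m)$.

(b) If $W_A(\sigma)=0$, then (a) gives a coupling of $\sigma$ and $m$ of cost zero. Since $w(p,a_\beta)=0$ only when $\beta\in L$ and $p=b_\beta$, it follows that $\sigma=\widehat m$.

Conversely, let $\eta>0$. Choose a finite $F\subseteq L$ with $\sum_{\lambda\in F}m(a_\lambda)\ge s-\eta$, and pairwise disjoint clopen neighborhoods $I_\lambda$ of the points $\lambda\in F$ such that $g_\lambda\le\eta$ on $I_\lambda$. Since $u_n(I_\lambda)\to m(I_\lambda)\ge m(a_\lambda)$, we have
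\[
 c_{n,\lambda}:=\min\{m(a_\lambda),u_n(I_\lambda)\}\longrightarrow m(a_\lambda).
\]
For each $\lambda\in F$, couple the mass $c_{n,\lambda}$ at $b_\lambda$ with an equal part of $u_n|_{I_\lambda}$, at cost at most $\eta$ per unit. Couple the remaining parts of $\widehat m$ and $u_n$ arbitrarily, at cost at most $1$ per unit. This gives $W_A(\widehat m)\le\eta s+\eta$, and $\eta$ was arbitrary.

(c) Put $\tau'=\tau|_A+\tau(B)e_{a_0}$. In a coupling of $\tau$ and $v_n$, replace every first coordinate belonging to $B$ by $a_0$. The cost per unit of the affected mass drops from $2$ to at most $1$. Hence $W_B(\tau')\le W_B(\tau)-\tau(B)$.
\end{proof}

\subsection{Location of approximate centers}

For a split sequence define
\begin{equation}
 E(y)=\lim_{n\to\U}\|y-x_n\|-2(s+t),\qquad y\in\Delta.
 \label{eq:E}
\end{equation}
This function is convex and continuous.

\begin{proposition}[Center estimate]
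\label{prop:center}
For every split sequence, $\inf_\Delta E=\eps\inf W_B\ge0$, and
\begin{equation}
 E(x+\widehat m+\tau)\le\eps W_B(\tau)\qquad(\tau\ge0,\ |\tau|=t).
 \label{eq:upper}
\end{equation}
Moreover, for each $y\in\Delta$ there are $\sigma,\tau\in\ell_1^+(\Gamma)$, of masses $s$ and $t$, such that
\begin{equation}
 \|y-x-\sigma-\tau\|_1+\eps W_A(\sigma)+\eps\tau(B)
 \le E(y)-\inf_\Delta E.
 \label{eq:center}
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:difference} and~\ref{lem:W}(a) give
\[
 \|(\widehat m+\tau)-(u_n+v_n)\|
 \le2(s+t)+\eps W(\widehat m,u_n)+\eps W(\tau,v_n).
\]
Since $W_A(\widehat m)=0$, this proves \eqref{eq:upper}.

Let $y\in\Delta$, and put $\mu=(y-x)^+$ and $\nu=(x-y)^+$. Then
\[
 y-x_n=\mu-(\nu+u_n+v_n),\qquad|\mu|=|\nu|+s+t.
\]
The measures $\mu$ and $\nu$ have disjoint supports. Thus $\mu\wedge(\nu+u_n+v_n)=\mu\wedge(u_n+v_n)$, and its mass tends to zero by dominated convergence. By Lemma~\ref{lem:difference},
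\[
 E(y)=2|\nu|+\eps\lim_{n\to\U}W(\mu,\nu+u_n+v_n).
\]
Use Lemma~\ref{lem:W}(b) to write $\mu=\rho_n+\sigma_n+\tau_n$, with nonnegative summands of masses $|\nu|,s,t$, so that
\[
 W(\sigma_n,u_n)+W(\tau_n,v_n)\le W(\mu,\nu+u_n+v_n).
\]
The three summands lie in the compact order interval between $0$ and $\mu$. Let $\rho,\sigma,\tau$ be their norm limits along $\U$. Then $y-x-\sigma-\tau=\rho-\nu$, which has $\ell_1$-norm at most $2|\nu|$. Lemma~\ref{lem:W}(c) allows us to replace $\sigma_n,\tau_n$ by $\sigma,\tau$ in the limit, and we obtain
\begin{equation}
 E(y)\ge\|y-x-\sigma-\tau\|_1+\eps W_A(\sigma)+\eps W_B(\tau).
 \label{eq:lower}
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} show that $\inf_\Delta E=\eps\inf W_B$. Now \eqref{eq:center} follows from \eqref{eq:lower} and Lemma~\ref{lem:limiting}(c).
\end{proof}

\subsection{The fixed point property}

An \emph{approximate fixed point sequence} (afps) for a nonexpansive map $T$ is a sequence $(y_n)$ with $\|Ty_n-y_n\|\to0$. Every nonempty bounded closed convex $T$-invariant set contains one: take the fixed points of the strict contractions $y\mapsto\frac1ny_0+(1-\frac1n)Ty$, where $y_0$ belongs to the set. Subsequences and norm-null perturbations of an afps are again afps.

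\begin{theorem}[Fixed points in the simplex]
\label{thm:fpp}
Every map $T:\Delta\to\Delta$ which is nonexpansive for the norm \eqref{eq:norm} has a fixed point.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extraction}, $T$ has a split afps $x_n=x+u_n+v_n$. The function \eqref{eq:E} associated with any split afps satisfies $E(Ty)\le E(y)$, because
\[
 \|Ty-x_n\|\le\|y-x_n\|+\|Tx_n-x_n\|.
\]
Its sublevel sets are therefore closed, convex, and $T$-invariant. We shall construct two further split afps, and mark the objects attached to them by one and two primes.

\smallskip\noindent
\emph{A sequence which has a center.} Using the invariant sublevel sets of $E$, choose $y_k\in\Delta$ with
\[
 E(y_k)\le\inf_\Delta E+\frac1k,\qquad\|Ty_k-y_k\|\le\frac1k.
\]
By \eqref{eq:center} and Lemma~\ref{lem:limiting}(a), there are $\sigma_k,\tau_k\ge0$ such that
\[
 \|y_k-x-\sigma_k-\tau_k\|_1\to0,\qquad
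 W(\sigma_k,m)\to0,\qquad\tau_k(B)\to0.
\]
Apply Lemma~\ref{lem:extraction} to $(y_k)$ and relabel the subsequence. We obtain a split afps $x'_k=x'+u'_k+v'_k$ such that
\[
 z_k:=x'+u'_k+v'_k-x-\sigma_k-\tau_k
\]
tends to zero in norm. Taking coordinatewise limits in $x'+u'_k+v'_k-x\ge z_k$ gives $x'\ge x$. Since $u'_k$ vanishes on $B$, it follows that $v'_k-\sigma_k\le z_k+\tau_k$ on $B$. Hence $\widetilde v_k=v'_k\wedge\sigma_k$ satisfies
\[
 \|v'_k-\widetilde v_k\|_1\le\|z_k\|_1+\tau_k(B)\longrightarrow0.
\]
Apply Lemma~\ref{lem:W}(b) to $\sigma_k=\widetilde v_k+(\sigma_k-\widetilde v_k)$. It provides measures $0\le m_k\le m$ with
\[
 |m_k|=|\widetilde v_k|,\qquad
 W(m_k,\widetilde v_k)\le W(m,\sigma_k)\longrightarrow0.
\]
By compactness of the order interval, $(m_k)$ has a norm limit $\tau^*$ along $\U$. Its mass is $t'$, and Lemma~\ref{lem:W}(c) gives $W'_B(\tau^*)=0$. By Proposition~\ref{prop:center}, the function $E'$ has minimum $0$, attained at $x'+\widehat{m'}+\tau^*$.

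\smallskip\noindent
\emph{A sequence with no mass escaping in $B$.} The set $K=\{y\in\Delta:E'(y)=0\}$ is nonempty, closed, convex, and $T$-invariant. By \eqref{eq:center} and Lemma~\ref{lem:limiting}(b), each $y\in K$ has the form
\[
 y=x'+\widehat{m'}+\tau,\qquad\tau(B)=0.
\]
Thus all members of $K$ have the same restriction to $B$. Take an afps in $K$ and apply Lemma~\ref{lem:extraction} to obtain a split afps $x''_k=x''+u''_k+v''_k$. The restrictions $x''|_B+v''_k$ converge in norm, while $v''_k\to0$ coordinatewise. Therefore $t''=0$.

\smallskip\noindent
\emph{The unique center.} Since $t''=0$, the only measure in the domain of $W''_B$ is $0$, and $W''_B(0)=0$. By Proposition~\ref{prop:center}, $E''$ has minimum $0$, attained at $x''+\widehat{m''}$. By \eqref{eq:center} and Lemma~\ref{lem:limiting}(b), it is attained nowhere else. This one-point sublevel set is $T$-invariant, so $x''+\widehat{m''}$ is a fixed point of $T$.
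\end{proof}

\section{Families of maps and the conditional fixed point property}
\label{sec:conditional}

We return to an arbitrary bounded closed convex set $C$. All families in this section consist of nonexpansive self-maps of $C$, and they need not commute.

\subsection{Invariant sets and separable reduction}

\begin{definition}[Properties (F) and (AF)]
An \emph{$\F$-set} is a nonempty closed convex subset of $C$ invariant under every member of $\F$. The family $\F$ has \emph{property} (F) if every $\F$-set meets $\Fix\F$. It has \emph{property} (AF) if every $\F$-set contains a sequence which is an afps for each member of $\F$.
\end{definition}

If $\F$ is countable, every $\F$-set contains a separable one. Indeed, close a single point under midpoints and under $\F$, and take the norm closure.

Let $\mathscr S(\F)$ be the smallest convex set of self-maps of $C$ which contains $\F$ and the identity and is closed under composition. Its members are nonexpansive, fix $\Fix\F$ pointwise, and preserve every $\F$-set. A common afps for $\F$ is an afps for each member of $\mathscr S(\F)$, by convexity and the inequality
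\[
 \|STx-x\|\le\|Tx-x\|+\|Sx-x\|.
\]
For each $x\in C$, the closure of $\{Sx:S\in\mathscr S(\F)\}$ is an $\F$-set.

\begin{lemma}[Reduction to countable families]
\label{lem:countable}
If every countable subfamily of $\F$ has property \textup{(F)}, then so does $\F$.
\end{lemma}

\begin{proof}
We may assume $\F\ne\varnothing$. The function $h(x)=\sup_{T\in\F}\|Tx-x\|$ is $2$-Lipschitz on $C$. For each $x$, choose a countable $\G_x\subseteq\F$ over which the supremum has the same value.

Let $K$ be an $\F$-set. By a recursion of length $\omega$, construct a nonempty countable $N\subseteq K$ and a countable $\G\subseteq\F$ such that $N$ is closed under midpoints and under $\G$, and $\G_x\subseteq\G$ for all $x\in N$. Then $\overline N$ is a $\G$-set, so it contains a point $z\in\Fix\G$. For $x\in N$,
\[
 h(x)=\sup_{T\in\G}\|Tx-x\|\le2\|x-z\|.
\]
Letting $x\to z$ within $N$ gives $h(z)=0$. Hence $z\in K\cap\Fix\F$.
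\end{proof}

The following construction of retractions on separable sets goes back to Bruck \cite{Bruck}. We give the proof in the form required here.

\begin{lemma}[Retractions on separable sets]
\label{lem:retraction}
Suppose that $\F$ has property \textup{(F)} and that $D\subseteq C$ is separable. Some sequence in $\mathscr S(\F)$ converges pointwise on $D\cup\Fix\F$ to a nonexpansive retraction onto $\Fix\F$.
\end{lemma}

\begin{proof}
Assume $D\ne\varnothing$, and let $(x_k)$ list a countable dense subset of $D$, each point occurring infinitely often. Let $S_0$ be the identity. Given $S_{k-1}$, apply property (F) to the closure of $\{SS_{k-1}x_k:S\in\mathscr S(\F)\}$. It provides $U_k\in\mathscr S(\F)$ and $z_k\in\Fix\F$ such that $S_k=U_kS_{k-1}$ satisfies $\|S_kx_k-z_k\|<1/k$. All later maps $U_l$ fix $z_k$, so
\[
 \|S_lx_k-z_k\|<1/k\qquad(l\ge k).
\]
At each listed point, the sequence $(S_l)$ is therefore Cauchy, with limit in the closed set $\Fix\F$. Since the $S_l$ are nonexpansive, the same holds at every point of $D$. On $\Fix\F$ each $S_l$ is the identity.
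\end{proof}

\subsection{Detection of common fixed points by one map}

The CFPP applies only to maps defined on all of $C$, so it cannot be applied to the retractions just constructed. The next lemma supplies a globally defined substitute. Convex combinations with rapidly decreasing weights were used in \cite{Bruck} for descending sequences of retracts. Here each summand has to behave well at only one point.

\begin{lemma}[A single detecting map]
\label{lem:single}
Let $\F$ be a countable family with property \textup{(AF)}, and let $K$ be a separable $\F$-set. There is a nonexpansive map $V:C\to C$ such that $V(K)\subseteq K$ and every fixed point of $V$ in $K$ belongs to $\Fix\F$.
\end{lemma}

\begin{proof}
Rescale so that $\diam C\le1$. After adjoining the identity, write $\F=\{T_1,T_2,\dots\}$, with repetitions allowed. Let $(x_k)_{k\ge1}$ list a countable dense subset of $K$, each point occurring infinitely often. Put $c_k=2^{-k^2}$, so that $\sum_{l>k}c_l\le c_k/k$.

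Let $V_0$ be the identity, and suppose that $V_{k-1}\in\mathscr S(\F)$ has been defined. By property (AF), the closure of $\{Sx_k:S\in\mathscr S(\F)\}$ contains a common afps for $\mathscr S(\F)$. We can therefore choose $U_k\in\mathscr S(\F)$ such that $z_k=U_kx_k$ satisfies
\[
 \|V_{k-1}z_k-z_k\|\le\frac{c_k}k,\qquad
 \|T_jz_k-z_k\|\le\frac1k\quad(j\le k).
\]
Set $V_k=(1-c_k)V_{k-1}+c_kU_k$. The maps $V_k$ converge uniformly to a nonexpansive map $V:C\to C$ which preserves $K$, and $\|Vx-V_kx\|\le c_k/k$ for all $x\in C$.

Suppose that $x\in K$ and $Vx=x$. Then
\begin{align*}
 \|x-z_k\|
 &\le\frac{c_k}k+(1-c_k)\|V_{k-1}x-z_k\|+c_k\|U_kx-U_kx_k\|\\
 &\le\frac{2c_k}k+(1-c_k)\|x-z_k\|+c_k\|x-x_k\|.
\end{align*}
Rearranging and dividing by $c_k$ gives $\|x-z_k\|\le\|x-x_k\|+2/k$. Consequently, for $k\ge j$,
\[
 \|T_jx-x\|\le2\|x-z_k\|+\frac1k\le2\|x-x_k\|+\frac5k.
\]
The lower limit of the right-hand side is zero. Thus $T_jx=x$ for every $j$.
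\end{proof}

\begin{proposition}[From approximate to exact common fixed points]
\label{prop:AF}
If $C$ has the FPP and the CFPP, then every countable family with property \textup{(AF)} has property \textup{(F)}.
\end{proposition}

\begin{proof}
It suffices to find a common fixed point in each separable $\F$-set $K$. The map $V$ of Lemma~\ref{lem:single} has a fixed point in $C$ by the FPP, and hence one in $K$ by the CFPP. That point belongs to $\Fix\F$.
\end{proof}

\section{The common fixed point property for sets and for spaces}
\label{sec:conclusion}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the norm \eqref{eq:norm} associated with the cost \eqref{eq:cost}. The required equivalence is \eqref{eq:equivalence}. Assertion (i) is Theorem~\ref{thm:fpp}, and assertion (ii) is Proposition~\ref{prop:projections}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
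We show that every commuting family has property (F). The assertion about retractions then follows from Lemma~\ref{lem:retraction}.

\smallskip\noindent
\emph{Finite families.} The empty family has property (F). Suppose that $\F=\G\cup\{T\}$ is finite and commuting, and that $\G$ has property (F). Let $K$ be a separable $\F$-set. Members of $\mathscr S(\G)$ preserve $K$, so Lemma~\ref{lem:retraction} gives a nonexpansive retraction
\[
 R:K\longrightarrow K\cap\Fix\G.
\]
By commutativity, $T$ preserves $K\cap\Fix\G$. Let $(y_n)$ be an afps for $TR:K\to K$, and put $z_n=TRy_n$. Then $z_n\in K\cap\Fix\G$ and
\[
 \|Tz_n-z_n\|=\|TRz_n-TRy_n\|\le\|z_n-y_n\|\longrightarrow0.
\]
Every $\F$-set contains such a set $K$, so $\F$ has property (AF). By Proposition~\ref{prop:AF} it has property (F), which completes the induction.

\smallskip\noindent
\emph{Infinite families.} Let $\F=\{T_1,T_2,\dots\}$ be commuting. Each $\F$-set contains, for every $n$, a common fixed point of $T_1,\dots,T_n$. These points form a common afps for $\F$, and Proposition~\ref{prop:AF} gives property (F). Lemma~\ref{lem:countable} extends the conclusion to arbitrary commuting families.
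\end{proof}

\subsection{Consequences and sharpness}

\begin{corollary}[The common fixed point property for spaces]
\label{cor:spaces}
A Banach space has the FPP if and only if it has the common fixed point property.
\end{corollary}

\begin{proof}
If the space has the FPP, every nonempty bounded closed convex subset has both the FPP and the CFPP, so Theorem~\ref{thm:positive} applies. For the converse, consider families with one member.
\end{proof}

The last proposition is the affine form of the Brunel--Falkowitz lemma on commuting linear contractions; see \cite[Chapter~2]{Krengel}. It shows that $\aleph_1$ cannot be lowered in Theorem~\ref{thm:main}.

\begin{proposition}[Sharpness for affine families]
\label{prop:sharp}
Let $C$ have the FPP, and let $\F$ be a commuting family of affine nonexpansive self-maps of $C$. If $\F$ is countable or $C$ is separable, then $\Fix\F\ne\varnothing$.
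\end{proposition}

\begin{proof}
If $C$ is separable, the Lindel\"of property, applied to the open sets $\{x:Tx\ne x\}$, gives a countable subfamily with the same common fixed points. We may therefore write $\F=\{T_1,T_2,\dots\}$, with repetitions allowed. Let $x$ be a fixed point of $S=\sum_{j\ge1}2^{-j}T_j$.

Fix $j$, put $T=T_j$ and $c=2^{-j}$, and write $S=cT+(1-c)R$. Then $R$ is an affine self-map of $C$ commuting with $T$. Let $p_{n,k}=\binom nkc^k(1-c)^{n-k}$ for $0\le k\le n$, and let $p_{n,k}=0$ otherwise. From $x=S^nx=\sum_kp_{n,k}T^kR^{n-k}x$ we obtain
\[
 Tx-Rx=\sum_{k=0}^{n+1}(p_{n,k-1}-p_{n,k})\,T^kR^{n+1-k}x.
\]
By unimodality, $\sum_k|p_{n,k-1}-p_{n,k}|=2\max_kp_{n,k}$, which tends to zero. Since $C$ is bounded, $Tx=Rx$. Hence $Tx=Sx=x$.
\end{proof}

\begin{remark}[Failure of the CFPP in the example]
The map $\sum_{n\ge1}2^{-n}P_n$ preserves the face $\overline{\operatorname{conv}}\{e_{a_n}:n<\omega\}$ of $\Delta$. By the preceding proof, a fixed point in this face would be fixed by every $P_n$, and would thus vanish at every $a_n$. So the face contains no fixed point of this map, and $\Delta$ fails the CFPP, as Theorem~\ref{thm:positive} requires.
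\end{remark}

\end{document}
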